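\documentclass[11pt,reqno,a4paper]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\def\eps{\varepsilon}
\def\e{{\rm e}}
\def\dd{{\rm d}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\T{\mathbb{T}}
\def\l{\langle}
\def\r{\rangle}
\def\de{\partial}
\def\UU{\mathfrak{U}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fs{\mathfrak{s}}
\def\BB{\mathfrak{B}}
\def\HH{\mathcal{H}}
\def\DD{\mathcal{D}}
\def\WW{\mathcal{W}}
\def\KK{\mathcal{K}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title{Stable mixing estimates for self-similar flows}
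\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a passive scalar transported by a steady incompressible flow $u$ with a scaling symmetry, namely a vector field $Y$ such that $[Y,u]=u$. The diffusion has size $\nu\ll1$ and need not respect any symmetry of $u$. We bound correlations, pointwise in time and uniformly in $\nu$, in terms of approximate solutions of the cohomological equation for $u$. For algebraic rates slower than $t^{-1}$, the resulting criterion is necessary and sufficient.

As a consequence, nondegenerate integrable flows in any dimension mix at rate $t^{-1}$ uniformly in $\nu$. This rate is optimal even for analytic data, because of an echo produced by the diffusion. Phase mixing for the kinetic Fokker--Planck equation is uniform in the collision frequency on every closed manifold, whatever its geodesic flow. The horocycle flow keeps its polynomial mixing rate, with an additional factor $\e^{-\eps_0\nu^{1/3}t}$. The proof uses a version of the vector field method built on the full generator of the equation.
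\end{abstract}

\maketitle

\section{Introduction}
A stirred scalar converges weakly because its oscillations move to finer and finer scales. We ask whether this convergence, and its rate, survive a small amount of diffusion. Given a steady volume-preserving vector field $u$ on a manifold $M$ and a diffusion tensor $A$, consider
\begin{align}\label{eq:ADE}
\begin{cases}
\de_tf+u\cdot\nabla f=\nu\dv(A\nabla f), &\quad\text{in }(0,\infty)\times M,\\
f(0)=f^{in}, &\quad\text{in }M,
\end{cases}
\end{align}
with $\nu\in(0,1]$. Following Coti Zelati \cite{CZ20}, a \emph{stable mixing estimate} is a decay estimate for the correlations $\l f(t),\varphi\r$ that is uniform in $\nu$.

For the Couette flow $u=y\de_x$ on $\T\times\R$, with $A=I$, such an estimate can be read off Kelvin's formula \cite{Kelvin}. It was extended to monotone shear flows in \cite{CZ20}, and to shear flows with finitely many critical points in \cite{AB25,LL26}. In all these works both the flow and the diffusion are invariant under translations in $x$, so that \eqref{eq:ADE} splits into one-dimensional problems. This structure is in general lost when the streamlines are curved, or when $A$ varies along them. The diffusion then couples the Fourier modes, and it can turn a wave that is being mixed into one that unmixes.

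The Couette flow has a second symmetry. The dilation $y\mapsto\e^\lambda y$ multiplies $u$ by $\e^\lambda$, or equivalently
\begin{align}\label{eq:self}
[Y,u]=u,\qquad Y=y\de_y.
\end{align}
We call a flow \emph{self-similar} if it satisfies a relation of this kind. Nondegenerate integrable flows are locally self-similar in every dimension. Every geodesic flow is self-similar on the full tangent bundle, and so is the horocycle flow. We show that \eqref{eq:self} can replace the Fourier decomposition altogether.

\subsection{The main results}
To include degenerate diffusions, we work in a Hilbert space $\HH$, which will be $L^2(M)$ or its mean-free subspace. Let $\fs$ be a closed, densely defined, non-negative Hermitian form with domain $V$, and write $\fs(h)=\fs(h,h)$. Let $X$ be a skew-symmetric operator defined on a subspace $\DD\subset V$. One should think of $\fs(h)=\|\nabla h\|^2$ and $X=u\cdot\nabla$. We extend $X$ by duality to
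\[
\WW=\{h\in V:\ Xh\in V^*\},\qquad \|h\|_\WW=\|h\|_V+\|Xh\|_{V^*}.
\]
Let $\BB$ be the Banach space of sesquilinear forms $\fb$ on $V$ such that $|\fb(h,g)|\le C\fs(h)^{1/2}\fs(g)^{1/2}$, normed by the best constant $C$. The diffusion is given by a form $\fa\in\BB$. We assume the following, for some $\UU\ge1$.
\begin{enumerate}
\item[(H1)] $\DD$ is dense in $V$ and in $\WW$.
\item[(H2)] There is a strongly continuous unitary group $U_\lambda=\e^{\lambda Y}$ that preserves $\DD$ and $V$, and satisfies $U_\lambda XU_\lambda^{-1}=\e^\lambda X$.
\item[(H3)] $\re\fa(h,h)\ge\UU^{-1}\fs(h)$. Moreover, the forms $\fa_\lambda(h,g)=\e^{-\lambda}\fa(U_\lambda^{-1}h,U_\lambda^{-1}g)$ define a $C^2$ curve in $\BB$ near $\lambda=0$, whose derivatives of order $0,1,2$ at $\lambda=0$ have norm at most $\UU$.
\end{enumerate}
Thus (H2) is the integrated form of \eqref{eq:self}, while (H3) only asks that the scaling distort the diffusion by a bounded amount. The operator $L=X+\nu\fa$ gives rise to a contraction semigroup $P(t)=\e^{-tL}$, see Lemma \ref{lem:holo}.

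For $T>0$, set $\|h\|_T^2=\|h\|^2+\nu T\fs(h)$, let $\|\cdot\|_{-T}$ be the dual norm, and define
\begin{align}\label{eq:K}
K_T(f)=\inf_{\psi\in\WW}\Big[\|\psi\|_T+\|f-TX\psi\|_{-T}\Big],\qquad \KK_T(f)=\sum_{j=0}^2K_T(Y^jf).
\end{align}
The quantity $K_T(f)$ measures how well $f$ is approximated by coboundaries. It does not involve $\fa$, and it is bounded from above by exhibiting a single function $\psi$. For $\nu=0$, it is the usual measure of the rate in the mean ergodic theorem at time $T$.

\begin{theorem}\label{thm:main}
Assume {\rm(H1)--(H3)}. There exists $C_0$, depending only on $\UU$, such that for all $\nu\in(0,1]$ and $f,\varphi\in D(Y^2)$ we have
\begin{align}\label{eq:main}
|\l P(t)f,\varphi\r|\le C_0\,\|P(t/3)\|\,\frac1{t^2}\int_0^tT\,\KK_T(f)\KK_T(\varphi)\,\dd T,\qquad\forall t>0.
\end{align}
Moreover, let $\beta\in(0,1)$ and let $\mathcal S\subset D(Y)$ be a subspace with $Y\mathcal S\subset\mathcal S$. Then the following are equivalent:
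\begin{enumerate}
\item[(i)] $\sup_{\nu}|\l P(t)f,\varphi\r|=O(t^{-\beta})$ as $t\to\infty$, for all $f,\varphi\in\mathcal S$;
\item[(ii)] $\sup_\nu K_T(f)=O(T^{-\beta/2})$ as $T\to\infty$, for all $f\in\mathcal S$.
\end{enumerate}
In particular, the validity of {\rm(i)} does not depend on the choice of $\fa$.
\end{theorem}

As in Kelvin's estimate, the right-hand side of \eqref{eq:main} is the product of an enhanced diffusion factor $\|P(t/3)\|\le1$ and a mixing factor. We give three families of applications.

The first concerns integrable flows. Let $m\ge n\ge1$ and
\begin{align}\label{eq:model}
M=\T^n\times\R^m,\qquad u=\sum_{j=1}^ny_j\de_{\theta_j},\qquad \|f\|_{\mathcal X}=\sum_{j=0}^2\|(y\cdot\nabla_y)^jf\|_{H^2}.
\end{align}
We allow any measurable, possibly complex, matrix $A(\theta,y)$ with
\begin{align}\label{eq:A}
\re(A\xi\cdot\bar\xi)\ge\UU^{-1}|\xi|^2,\qquad \|(y\cdot\nabla_y)^jA\|_{L^\infty}\le\UU,\quad j=0,\dots,3.
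\end{align}

\begin{theorem}\label{thm:int}
Assume \eqref{eq:model}--\eqref{eq:A}, and let $f^{in},\varphi$ have zero average in $\theta$. Then the solution to \eqref{eq:ADE} satisfies
\begin{align}\label{eq:int}
|\l f(t),\varphi\r|\le\frac{C}{1+t}\|f^{in}\|_{\mathcal X}\|\varphi\|_{\mathcal X},\qquad\forall t\ge0,
\end{align}
with $C$ depending only on $\UU,n,m$. The rate is optimal. Indeed, let $n=m=1$ and
\[
A=(1+\eps\cos2\theta)I,\qquad f^{in}=\e^{i\theta-y^2/2},\qquad\varphi=\e^{-i\theta-y^2/2}.
\]
There is $c>0$ such that, for all sufficiently small $\eps,\nu>0$,
\begin{align}\label{eq:echo}
|\l f(t),\varphi\r|\ge\frac{c\,\eps}{t}\qquad\text{at }t=\nu^{-1/3}.
\end{align}
\end{theorem}

Now let $u$ be a smooth divergence-free vector field on a closed Riemannian manifold. A \emph{twist chart} is an open set diffeomorphic to $\T^n\times B$, with $B\subset\R^m$ a ball, in which $u$ has the form \eqref{eq:model}. Such charts exist around each torus of an integrable Hamiltonian system at which the frequency map is nondegenerate. For a planar flow, they exist around each closed streamline at which the derivative of the period does not vanish. We denote by $\Pi$ the orthogonal projection onto the functions that are invariant under the flow.

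\begin{theorem}\label{thm:local}
Let $f$ solve $\de_tf+u\cdot\nabla f=\nu\Delta f$ on a closed Riemannian manifold.
\begin{enumerate}
\item[(i)] Let $f^{in},\varphi$ be smooth and have zero average in $\theta$ in a twist chart that contains the support of $\varphi$. Then, with $C,c>0$ independent of $\nu$,
\[
|\l f(t),\varphi\r|\le C\Big[\frac1{1+t}+\e^{-c/(\nu t)}\Big],\qquad\forall t>0.
\]
\item[(ii)] If twist charts cover a set of full measure, then for every $f^{in}\in L^2$ we have $(I-\Pi)f(t)\rightharpoonup0$ in $L^2$ as $(t,\nu)\to(\infty,0)$.
\end{enumerate}
\end{theorem}

The second application requires no information on the dynamics. Let $\Sigma$ be a closed Riemannian manifold of dimension $d$, let $X$ generate the geodesic flow on $T\Sigma$, and let $\dd\mu=\e^{-|v|^2/2}\dd x\,\dd v$, where $\dd x\,\dd v$ is the Liouville measure. Consider the kinetic Fokker--Planck equation
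\begin{align}\label{eq:FP}
\de_tf+Xf=\nu(\Delta_vf-v\cdot\nabla_vf).
\end{align}

\begin{theorem}\label{thm:kin}
For $f^{in},\psi\in C_c^\infty(T\Sigma)$ there is $C$, independent of $\nu$, such that
\begin{align}\label{eq:kin}
|\l f(t),X\psi\r_{L^2(\mu)}|\le C\big[t^{-1}+\nu^{1/2}\big],\qquad\forall t>0.
\end{align}
For every $f^{in}\in L^2(\mu)$, we have $(I-\Pi)f(t)\rightharpoonup0$ in $L^2(\mu)$ as $(t,\nu)\to(\infty,0)$.
\end{theorem}

The third application is to an ergodic flow. Let $M=\Gamma\backslash PSL_2(\R)$ be compact, with its Haar measure, and let $u=X$ generate the horocycle flow. Ratner \cite{Ratner} proved that, for some $N\in\N$ and all mean-free $f,\varphi$,
\begin{align}\label{eq:ratner}
|\l\e^{-tX}f,\varphi\r|\le C(1+t)^{-\beta}\|f\|_{H^N}\|\varphi\|_{H^N},\qquad\forall t\geq0.
\end{align}
Here one may take any $\beta<1-\sqrt{(1-4\mu_1)_+}$, where $\mu_1$ is the first positive eigenvalue of the Laplacian on $\Gamma\backslash\mathbb H$.

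\begin{theorem}\label{thm:horo}
Let $A$ be any smooth positive definite tensor, and let $\beta\in(0,1)$ be any exponent for which \eqref{eq:ratner} holds. There are $C,\eps_0>0$, independent of $\nu$, such that every mean-free solution to \eqref{eq:ADE} satisfies
\[
\|f(t)\|_{H^{-N-3}}\le C\frac{\e^{-\eps_0\nu^{1/3}t}}{(1+t)^\beta}\|f^{in}\|_{H^{N+3}},\qquad\forall t\ge0.
\]
\end{theorem}

\begin{remark}[On the echo]
In the example of Theorem \ref{thm:int}, the correlation vanishes identically if $\nu=0$ or $\eps=0$. In those cases Kelvin's formula gives decay faster than any power for all Schwartz data with zero average in $\theta$. For $\eps,\nu>0$, the diffusion transfers part of the mode $\e^{i\theta}$ to the mode $\e^{-i\theta}$ at time $t/2$, and the shear brings it back to large scales at time $t$. Hence the rates faster than $t^{-1}$ are \emph{not} stable, and this is a linear effect.
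\end{remark}

\begin{remark}[On the joint limit]
In Theorems \ref{thm:local}(ii) and \ref{thm:kin}, no relation between $t$ and $\nu$ is imposed. The geodesic flow in Theorem \ref{thm:kin} may be integrable, Anosov, or have a mixed phase space. For $\nu=0$, the convergence is due to Kozlov and Treschev \cite{KT03}.
\end{remark}

\begin{remark}[On what is not covered]
Our norms are stronger than the $H^1$ norm of \cite{CZ20,AB25,LL26}, so we do not recover the regularity obtained there for shear flows. If only $\varphi$ has zero average in Theorem \ref{thm:int}, our proof gives the rate $t^{-1/2}$. We give no rate near separatrices or critical points of the frequency map. Finally, integrable flows with more angles than actions, such as a generic three-dimensional flow with invariant tori, are not self-similar and are not treated here.
\end{remark}

\subsection{Mixing in the presence of diffusion}
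That inviscid mixing accelerates the decay of the $L^2$ norm is known in great generality \cite{CKRZ08,CZDE20,FI19}. These results give no decay before the dissipation time, whereas a stable mixing estimate must hold on both sides of it.

Besides shear flows, stable estimates are known for a related kinetic model on the sphere, up to a dissipation time-scale \cite{CZDG23}. At exponential rate, they are known for several random flows, see \cite{BBPS21,ACF26} and references therein. For contact Anosov flows, a decay rate independent of $\nu$ is proved in \cite{TZ}. For planar Hamiltonian flows, enhanced diffusion is studied in \cite{BCZM24,DJS24}, and stable mixing is proposed as a direction of research in \cite{LL26}.

Several ingredients below have a history. The use of \eqref{eq:self} to prove \emph{inviscid} mixing appears in \cite{Marcus} for horocycle flows, and in \cite{KT03} for homogeneous Hamiltonian systems. Bounding a time derivative through a scaling is the idea of B\'enilan and Crandall \cite{BC81}. Positive commutators were applied to viscous shear flows in \cite{GNRS20}, and commutators controlled by the dissipation occur in the dissipative Mourre theory of Royer \cite{Royer}. The comparison between $K_T$ and the resolvent is a form of the variational principles of homogenization theory \cite{FP94,KLO}. We combine them to obtain bounds that are pointwise in time and uniform in $\nu$.

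\subsection{Main ideas}
The proof in \cite{CZ20} estimates the $L^2$ norm of $Jf$, where $J=\de_y+tu'(y)\de_x$. If $A$ depends on $x$, the commutator of $J$ with the diffusion has size $\nu t$, and the energy inequality no longer controls it. Writing $L=X+\nu S$, we use instead
\[
J_\nu=Y+tL,\qquad[\de_t+L,J_\nu]=\nu\big(S-[Y,S]\big).
\]
The term that grows in time is now the full generator, so it commutes with the equation exactly. What is left is an operator of the same size as the diffusion. We never estimate $\|J_\nu f\|$. We pair $J_\nu f$ with a solution of the adjoint equation, and bound the error by the energy that the two solutions dissipate.

It is convenient to argue at the level of the group. Rescaling time amounts to changing the diffusion, and the semigroup is a \emph{bounded holomorphic} function of the diffusion, uniformly in $t$ and $\nu$. Cauchy's estimates then show that correlations vary slowly in $\log t$. Pointwise decay thus reduces to decay of time averages, which is what $K_T$ measures.

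\subsection{Notation and conventions}
We denote by $\|\cdot\|$ and $\l\cdot,\cdot\r$ the norm and the scalar product of $\HH$, the latter being linear in the first argument. The same symbols are used for operator norms and for the pairing between $V$ and its antidual $V^*$. A form is identified with the corresponding operator $V\to V^*$. We set $\T=\R/2\pi\mathbb Z$. Constants, including those implied by $\lesssim$, never depend on $\nu$, $t$ or $T$.

\section{The scaling method}
Throughout this section we assume (H1)--(H3), and constants depend only on $\UU$. Let $R_T=(I+TL)^{-1}$. Theorem \ref{thm:main} follows from the second of the two estimates below.

\begin{proposition}\label{prop:scaling}
If $f\in D(Y)$ and $\psi\in D(Y)\cap D(L^*)$, then
\begin{align}\label{eq:first}
t\,|\l P(t)f,L^*\psi\r|\lesssim\big(\|f\|+\|Yf\|\big)\big(\|\psi\|+\|Y\psi\|\big).
\end{align}
If $f,\varphi\in D(Y^2)$ and $T>0$, then
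\begin{align}\label{eq:second}
t^2|\l P(t)L^2R_T^4f,\varphi\r|\lesssim\|P(t/3)\|\,\KK_T(f)\KK_T(\varphi).
\end{align}
\end{proposition}

\subsection{Dependence on the diffusion}
We let the diffusion and the spectral parameter vary in
\[
\mathcal O=\big\{(z,\fb)\in\mathbb C\times\BB:\ |z-1|<1/2,\ \|\fb-\fa\|<1/(2\UU)\big\}.
\]
Let $L_\fb$ be the restriction of $X+\nu\fb$ to $\{h\in\WW:(X+\nu\fb)h\in\HH\}$, so that $L=L_\fa$.

\begin{lemma}\label{lem:holo}
For $(z,\fb)\in\mathcal O$, the operator $L_\fb$ is $m$-accretive. The operators
\[
P_\fb(t)=\e^{-tL_\fb},\qquad R(z,\fb)=(z+TL_\fb)^{-1}
\]
are holomorphic on $\mathcal O$, and for every $f\in\HH$
\begin{align}\label{eq:holo}
\|P_\fb(t)\|\le1,\qquad\|R(z,\fb)\|\le2,\qquad\|R(z,\fb)f\|+\|R(z,\fb)^*f\|\lesssim K_T(f).
\end{align}
\end{lemma}

\begin{proof}
By (H1), we have $\l Xh,g\r=-\overline{\l Xg,h\r}$ for all $h,g\in\WW$. Hence the operator $E=z+T(X+\nu\fb):\WW\to V^*$ satisfies
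\begin{align}\label{eq:energy}
\re\l Eh,h\r\ge\frac12\|h\|^2+\frac{\nu T}{2\UU}\fs(h)\ge\frac1{2\UU}\|h\|_T^2.
\end{align}
It follows that $\|h\|_T\le2\UU\|Eh\|_{-T}$, and that $E$ is injective with closed range. Suppose that $g\in V$ annihilates the range. Testing with $\DD$ shows that $g\in\WW$, and then \eqref{eq:energy} with $h=g$ gives $g=0$. So $E$ is invertible and $L_\fb$ is $m$-accretive. The same holds for $-X+\nu\fb^*$, which defines $L_\fb^*$. This proves the first two bounds in \eqref{eq:holo}.

Since $E$ is affine in $(z,\fb)$, its inverse is holomorphic. The semigroup $P_\fb(t)$ is the strong limit of the holomorphic contractions $(I+tL_\fb/k)^{-k}$ as $k\to\infty$, so it is holomorphic by Vitali's theorem.

Finally, let $\psi\in\WW$ and $w=f-TX\psi$. Then $f=w+E\psi-(z+\nu T\fb)\psi$, and therefore
\[
\|E^{-1}f\|_T\le\|\psi\|_T+2\UU\|w-(z+\nu T\fb)\psi\|_{-T}\lesssim\|\psi\|_T+\|w\|_{-T}.
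\]
We take the infimum over $\psi$. For the adjoint, we replace $(X,\psi)$ by $(-X,-\psi)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scaling}}
By the closed graph theorem, $U_\lambda$ is bounded on $V$. Thus (H2) gives $U_\lambda LU_\lambda^{-1}=\e^\lambda L_{\fa_\lambda}$. For small $\lambda$, define
\begin{align}\label{eq:conj}
\begin{aligned}
P^\lambda(t)&:=U_\lambda P(\e^{-\lambda}t)U_\lambda^{-1}=P_{\fa_\lambda}(t),\\
R^\lambda&:=U_\lambda R_TU_\lambda^{-1}=\e^{-\lambda}R(\e^{-\lambda},\fa_\lambda).
\end{aligned}
\end{align}
By Lemma \ref{lem:holo} and (H3), both are $C^2$ in $\lambda$ in the operator norm. Apply Cauchy's estimates on $\mathcal O$ to each of the functions in \eqref{eq:holo}, and then the chain rule. At $\lambda=0$, for $j\le2$ and $g\in\HH$, we obtain
\begin{align}\label{eq:cauchy}
\|\de_\lambda^jP^\lambda(t)\|+\|\de_\lambda^jR^\lambda\|\lesssim1,\qquad\|(\de_\lambda^jR^\lambda)g\|+\|(\de_\lambda^jR^\lambda)^*g\|\lesssim K_T(g).
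\end{align}
To prove \eqref{eq:first}, differentiate at $\lambda=0$ the identity
\[
\l f,P(\e^{-\lambda}t)^*\psi\r=\l P^\lambda(t)U_\lambda f,U_\lambda\psi\r.
\]
The left-hand side gives $t\l P(t)f,L^*\psi\r$, and the right-hand side is bounded by \eqref{eq:cauchy}.

We turn to \eqref{eq:second}. When $P^\lambda(t)=P^\lambda(t/3)^3$ is differentiated at most twice, each term contains an undifferentiated factor. Hence
\begin{align}\label{eq:third}
\|\de_\lambda^jP^\lambda(t)|_{\lambda=0}\|\lesssim\|P(t/3)\|,\qquad j\le2.
\end{align}
Since $R^\lambda$ commutes with $P^\lambda(t)$, we have
\[
G(\lambda):=\l P(\e^{-\lambda}t)R_T^4f,\varphi\r=\big\l P^\lambda(t)(R^\lambda)^2\,[R^\lambda U_\lambda f],\ (R^\lambda)^*U_\lambda\varphi\big\r.
\]
By Leibniz's rule and \eqref{eq:cauchy}, the derivatives of order at most two of $R^\lambda U_\lambda f$ at $\lambda=0$ are bounded by $C\KK_T(f)$. Those of $(R^\lambda)^*U_\lambda\varphi$ are bounded by $C\KK_T(\varphi)$. Together with \eqref{eq:third}, this yields
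\[
|G'(0)|+|G''(0)|\lesssim\|P(t/3)\|\,\KK_T(f)\KK_T(\varphi).
\]
On the other hand, $R_T^4f\in D(L^2)$, and the definition of $G$ gives
\[
G'(0)+G''(0)=t^2\l P(t)L^2R_T^4f,\varphi\r.
\]
This proves \eqref{eq:second}.\qed

\subsection{Proof of Theorem \ref{thm:main}}
Taking $\psi=0$ in \eqref{eq:K} shows that $K_T(f)\le\|f\|$. Moreover, $K_T(f)$ is non-increasing in $T$. Indeed, for $T'\ge T$ the function $\psi'=(T/T')\psi$ satisfies $\|\psi'\|_{T'}\le\|\psi\|_T$, and $\|\cdot\|_{-T'}\le\|\cdot\|_{-T}$.

Let $Q_T=3R_T^2-2R_T^3$. Since $I-R_T=TLR_T$ and $T\de_TR_T=-R_T(I-R_T)$, we have
\[
T\de_TQ_T=-6R_T^2(I-R_T)^2=-6T^2L^2R_T^4.
\]
As $Q_T\to I$ strongly when $T\to0$, it follows that
\begin{align}\label{eq:repro}
\l P(t)f,\varphi\r=\l P(t)Q_tf,\varphi\r+6\int_0^tT\,\l P(t)L^2R_T^4f,\varphi\r\,\dd T.
\end{align}
The integral is bounded by \eqref{eq:second}. By \eqref{eq:holo} and the monotonicity of $K_T$, the first term is at most
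\[
5\|P(t)\|\,\|R_tf\|\,\|R_t^*\varphi\|\lesssim\|P(t/3)\|\,\frac1{t^2}\int_0^tT\,K_T(f)K_T(\varphi)\,\dd T.
\]
This proves \eqref{eq:main}, and with it the implication (ii)$\Rightarrow$(i).

Conversely, take $\psi=R_Tf$ in \eqref{eq:K}, so that $f-TX\psi=(I+\nu T\fa)\psi$. Then $K_T(f)\lesssim\|\psi\|_T$, and by \eqref{eq:energy}
\[
K_T(f)^2\lesssim\re\l R_Tf,f\r=\int_0^\infty\e^{-\tau}\re\l P(T\tau)f,f\r\,\dd\tau.
\]
Since $\beta<1$, this shows that (i) implies (ii).\qed

\section{Integrable flows}
In the setting \eqref{eq:model}, we take $\HH=L^2$, $\DD=C_c^\infty$, $V=H^1$ and
\[
\fs(h)=\|\nabla h\|^2+\kappa\|h\|^2,\qquad\fa(h,g)=\int A\nabla h\cdot\nabla\bar g,\qquad U_\lambda h=\e^{m\lambda/2}h(\theta,\e^\lambda y).
\]
Here $\kappa=0$, except in Section \ref{sub:local}, where we need $\kappa=1$.

Multiplication by a cut-off $\chi(y/R)$ commutes with $X$, and tends strongly to the identity on $H^1$ and $H^{-1}$ as $R\to\infty$. On functions supported in a fixed compact set, the norms of $\WW$ and $H^1$ are equivalent. This gives (H1). Hypothesis (H2) is clear, with $Y=y\cdot\nabla_y+m/2$. The form $\fa_\lambda$ has matrix $\e^{-\lambda}D_\lambda A(\theta,\e^\lambda y)D_\lambda$, where $D_\lambda={\rm diag}(I,\e^{-\lambda}I)$. Thus (H3) follows from \eqref{eq:A}, after enlarging $\UU$.

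\begin{proposition}\label{prop:K}
Let $\kappa\in\{0,1\}$. If $f\in H^2$ has zero average in $\theta$, then
\[
K_T(f)\lesssim(1+T)^{-1/2}\|f\|_{H^2},\qquad\forall T>0.
\]
\end{proposition}

Since $Y$ preserves the zero average condition, inserting this bound in \eqref{eq:main} gives \eqref{eq:int}.

\subsection{Resonances and proof of Proposition \ref{prop:K}}
We may assume that $T\ge1$ and $\|f\|_{H^2}=1$. Write $f=\sum_{k\ne0}f_k(y)\e^{ik\cdot\theta}$. For each $k$, regarded as a vector of $\R^m$, choose orthonormal coordinates $y=(p,y')$ with $p=k\cdot y/|k|$. On the $k$-th mode, $X$ is multiplication by $i|k|p$, so the obstruction to inverting it lies on the hyperplane $p=0$. Let $b_k(y')=f_k(0,y')$. By the trace theorem, $\|b_k\|_{H^1}\lesssim\|f_k\|_{H^2}$.

Fix $\zeta\in C_c^\infty(-1,1)$ such that $\eta=\zeta'$ equals $1$ on $[-1/4,1/4]$. For $\delta\in(0,1]$, define $w$ and $\psi$ through their Fourier coefficients
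\[
w_k=\eta(p/\delta)b_k,\qquad\psi_k=\frac{f_k-w_k}{iT|k|p},
\]
so that $f=w+TX\psi$. We split
\[
iT|k|\psi_k=\frac{g_k}p+m_\delta(p)b_k,\qquad g_k=f_k-\eta(p)b_k,\qquad m_\delta(p)=\frac{\eta(p)-\eta(p/\delta)}p.
\]
As $g_k$ vanishes on $p=0$, we have $g_k/p=\int_0^1(\de_pg_k)(\tau p,y')\,\dd\tau$. By Minkowski's inequality,
\[
\|g_k/p\|_{H^1}\lesssim\|\de_pg_k\|_{H^1}\lesssim\|f_k\|_{H^2}.
\]
The function $m_\delta$ is supported in $\delta/4\le|p|\le1$, where $|m_\delta|\lesssim|p|^{-1}$ and $|m_\delta'|\lesssim|p|^{-2}$. Summing over $k$, and using the factor $|k|^{-1}$ to absorb the derivatives in $\theta$, we find $\|\psi\|^2\lesssim T^{-2}\delta^{-1}$ and $\|\nabla\psi\|^2\lesssim T^{-2}\delta^{-3}$. Hence $\psi\in\WW$ and
\begin{align}\label{eq:psi}
\|\psi\|_T^2\lesssim\frac1{T^2\delta}+\frac\nu{T\delta^3}.
\end{align}
The remainder satisfies $\|w\|^2\lesssim\delta$. Moreover $w_k=\de_p[\delta\zeta(p/\delta)b_k]$, so that $w=\dv_yF$ with $\|F\|^2\lesssim\delta^3$. Therefore
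\begin{align}\label{eq:w}
\|w\|_{-T}^2\lesssim\min\Big\{\delta,\frac{\delta^3}{\nu T}\Big\}.
\end{align}
For $\delta=\max\{T^{-1},\nu^{1/3}\}$, both \eqref{eq:psi} and \eqref{eq:w} are $O(T^{-1})$.\qed

\subsection{The echo}
We now prove \eqref{eq:echo}, which completes the proof of Theorem \ref{thm:int}. Let $t=\nu^{-1/3}$, and denote by $P_\eps$ the semigroup for $A=(1+\eps\cos2\theta)I$. By Lemma \ref{lem:holo}, the function $F(\eps)=\l P_\eps(t)f^{in},\varphi\r$ is holomorphic in the disc $|\eps|<1/2$. By \eqref{eq:int}, it is bounded there by $C/t$. Since $F(0)=0$, Cauchy's estimates give
\begin{align}\label{eq:taylor}
|F(\eps)-\eps F'(0)|\le\frac{C|\eps|^2}t,\qquad|\eps|\le1/4.
\end{align}
It is therefore enough to show that $|F'(0)|\ge c/t$.

We have $P_0(s)f^{in}=\e^{i\theta}g_s(y)$ and $P_0(s)^*\varphi=\e^{-i\theta}g_s(y)$, where $\de_sg+iyg=\nu(\de_{yy}g-g)$ and $g_0=\e^{-y^2/2}$. The unitary Fourier transform of $g_s$ is
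\[
\widehat g_s(\xi)=\exp\Big\{-\frac{(\xi+s)^2}2-\nu\int_0^s\big[1+(\xi+\tau)^2\big]\dd\tau\Big\}\in(0,1].
\]
By the formulas of Duhamel and Plancherel,
\begin{align*}
F'(0)&=-\nu\int_0^t\!\!\int_{\T\times\R}\cos2\theta\ \nabla(\e^{i\theta}g_s)\cdot\overline{\nabla(\e^{-i\theta}g_{t-s})}\,\dd\theta\,\dd y\,\dd s\\
&=-\pi\nu\int_0^t\!\!\int_\R(\xi^2-1)\,\widehat g_s(\xi)\,\widehat g_{t-s}(\xi)\,\dd\xi\,\dd s.
\end{align*}
The last integrand is negative only for $|\xi|<1$, and this region contributes at least $-2t$ to the integral. Let $t\ge8$, and consider the square $|s-t/2|\le1$, $|\xi+t/2|\le1$. There $\xi^2-1\ge t^2/8$, and both Fourier transforms are at least $\e^{-4}$, because $\nu t^3=1$. Thus, for $\nu$ small, $|F'(0)|\ge c\nu t^2=c/t$.\qed

\subsection{Localization and proof of Theorem \ref{thm:local}}\label{sub:local}
In this subsection, $P(t)$ is the semigroup on the closed manifold $M$. Let $\varphi$ be smooth and supported in a twist chart $\T^n\times B$. Choose balls $B_1\Subset B_2\Subset B_3\Subset B$ with ${\rm supp}\,\varphi\subset\T^n\times B_1$, and a cut-off $\chi\in C_c^\infty(B_3)$ equal to $1$ on $B_2$.

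The density $\rho$ of the volume is invariant under the flow. It is therefore constant on the non-resonant tori, and by continuity $\rho=\rho(y)$. The isometry $\iota h=\rho^{1/2}h$ commutes with $X$, and it turns $-\Delta$ into $-\dv(A\nabla)+q$ with $A,q$ smooth. We extend $A,q$ from $\T^n\times B_3$ to $\T^n\times\R^m$, with $A$ elliptic and $(A,q)=(I,0)$ outside a compact set. Let $q_0=1+\|q\|_{L^\infty}$. The form
\[
\fa(h,g)=\int A\nabla h\cdot\nabla\bar g+(q+q_0)h\bar g
\]
satisfies (H3) with $\kappa=1$. By Proposition \ref{prop:K}, its semigroup $\widetilde P(t)$ obeys \eqref{eq:int}.

\begin{lemma}\label{lem:local}
For $\nu t\le1$ and $h\in L^2(M)$, we have
\[
\big|\l P(t)h,\varphi\r-\e^{q_0\nu t}\l\widetilde P(t)\iota(\chi h),\iota\varphi\r\big|\lesssim\e^{-c/(\nu t)}\|h\|\|\varphi\|.
\]
\end{lemma}

\begin{proof}
We use the classical method of exponential weights. Let $\omega(y)$ be Lipschitz, equal to $0$ on $B_1$ and to $1$ outside $B_2$, and extend it by $1$ to $M$. Then $X\omega=0$, so $g(s)=P(s)^*\varphi$ satisfies, for every $b>0$,
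\[
\frac\dd{\dd s}\|\e^{b\omega}g\|^2+\nu\|\e^{b\omega}\nabla g\|^2\le C_1\nu b^2\|\e^{b\omega}g\|^2.
\]
Take $b=1/(C_1\nu t)$ and let $O=M\setminus(\T^n\times B_2)$. Gronwall's lemma gives
\begin{align}\label{eq:davies}
\sup_{s\le t}\|g(s)\|_{L^2(O)}^2+\nu\int_0^t\|\nabla g\|_{L^2(O)}^2\,\dd s\le2\e^{-b}\|\varphi\|^2.
\end{align}
The function $\chi g$ solves the adjoint equation with source $-\nu(2\nabla\chi\cdot\nabla g+g\Delta\chi)$, which is supported in $O$. By \eqref{eq:davies}, the source has norm $O(\e^{-b/2}\|\varphi\|)$ in $L^1(0,t;L^2)$. Duhamel's formula then yields
\[
\|\iota(\chi g(t))-\e^{q_0\nu t}\widetilde P(t)^*\iota\varphi\|\lesssim\e^{-b/2}\|\varphi\|.
\]
To conclude, write $\l P(t)h,\varphi\r=\l\chi h,\chi g(t)\r+\l(1-\chi^2)h,g(t)\r$ and use \eqref{eq:davies} on the last term.
\end{proof}

Part (i) of Theorem \ref{thm:local} follows from Lemma \ref{lem:local} and \eqref{eq:int} when $\nu t\le1$, and is trivial otherwise.

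For part (ii), let $\psi$ be smooth and supported in a twist chart. In the model, $X\iota\psi=-L^*\iota\psi+O_{L^2}(\nu)$. Hence \eqref{eq:first} and Lemma \ref{lem:local} give, with constants depending on $\psi$,
\begin{align}\label{eq:short}
|\l P(t)h,X\psi\r|\lesssim t^{-1}\|h\|_{H^1}+\nu\|h\|,\qquad t\le2\nu^{-1/2},\quad\nu\le1/4.
\end{align}
If $t>2\nu^{-1/2}$, the energy identity provides a time $t_\star$ with $\nu^{-1/2}\le t-t_\star\le2\nu^{-1/2}$ and $\|\nabla f(t_\star)\|^2\le\nu^{-1/2}\|f^{in}\|^2$. We then apply \eqref{eq:short} to $h=f(t_\star)$. In both cases,
\[
|\l f(t),X\psi\r|\lesssim\big[t^{-1}+\nu^{1/4}\big]\|f^{in}\|_{H^1}.
\]
A function orthogonal to all such $X\psi$ is invariant in each chart, and hence on $M$. So the functions $X\psi$ span a dense subspace of the range of $I-\Pi$. As $P(t)$ is a contraction, (ii) follows by approximating $f^{in}$ and the test function.\qed

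\section{The kinetic Fokker--Planck equation}
In this section we prove Theorem \ref{thm:kin}. Multiplication by $\e^{-|v|^2/4}$ commutes with $X$ and maps $L^2(\mu)$ unitarily onto $\HH=L^2(\dd x\,\dd v)$. The function $h=\e^{-|v|^2/4}f$ solves
\[
\de_th+Xh+\nu\Big(-\Delta_v+\frac{|v|^2}4-\frac d2\Big)h=0.
\]
We choose $\DD=C_c^\infty(T\Sigma)$ and
\[
\fa=\fs,\qquad\fs(h)=\|\nabla_vh\|^2+\frac14\||v|h\|^2\ge\frac d2\|h\|^2,\qquad U_\lambda h=\e^{d\lambda/2}h(x,\e^\lambda v).
\]
Then $h(t)=\e^{d\nu t/2}P(t)h^{in}$, and
\begin{align}\label{eq:FPenergy}
\frac12\frac\dd{\dd t}\|h\|^2+\nu\Big[\fs(h)-\frac d2\|h\|^2\Big]=0.
\end{align}
In particular, $\|h(t)\|$ is non-increasing.

\subsection{Verification of the hypotheses}
In local coordinates, $X=v\cdot\nabla_x-\Gamma(x)(v,v)\cdot\nabla_v$, where $\Gamma$ denotes the Christoffel symbols. This gives (H2), with $Y=v\cdot\nabla_v+d/2$. Hypothesis (H3) follows from
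\[
\fa_\lambda(h,h)=\e^{-3\lambda}\|\nabla_vh\|^2+\frac{\e^\lambda}4\||v|h\|^2.
\]
To check (H1), let $\chi_R=\chi(|v|/R)$, with $\chi$ a smooth cut-off equal to $1$ on $[0,1]$. Multiplication by $\chi_R$ commutes with $X$ and tends strongly to the identity on $V$ and $V^*$. Using also a partition of unity in $x$, we may assume that $h\in\WW$ has compact support in a chart. There, membership in $\WW$ means that $h\in L^2_xH^1_v$ and $v\cdot\nabla_xh\in L^2_xH^{-1}_v$. Mollification in $x$ commutes with $v\cdot\nabla_x$, so it approximates $h$ in $\WW$ by compactly supported $H^1$ functions. These are in turn limits of elements of $\DD$. Density in $V$ is proved in the same way.

\subsection{Proof of Theorem \ref{thm:kin}}
Let $\psi\in\DD$. Since $X\psi=-L^*\psi+O_{L^2}(\nu)$, estimate \eqref{eq:first} gives
\begin{align}\label{eq:FPshort}
\e^{d\nu t/2}|\l P(t)g,X\psi\r|\lesssim t^{-1}\big(\|g\|+\|Yg\|\big)+\nu\|g\|,\qquad\nu t\le2.
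\end{align}
This proves \eqref{eq:kin} for $\nu t\le2$.

If $\nu t>2$, then by \eqref{eq:FPenergy} there is $t_\star$ with $1\le\nu(t-t_\star)\le2$ and $\fs(h(t_\star))\lesssim\|h^{in}\|^2$. For $R\ge1$, it follows that
\[
\|(1-\chi_R)h(t_\star)\|\lesssim R^{-1}\|h^{in}\|,\qquad\|Y(\chi_Rh(t_\star))\|\lesssim R\|h^{in}\|.
\]
We apply \eqref{eq:FPshort} to $g=\chi_Rh(t_\star)$ on a time interval of length $t-t_\star$, and obtain
\[
|\l h(t),X\psi\r|\lesssim\big(R^{-1}+\nu R\big)\|h^{in}\|.
\]
The choice $R=\nu^{-1/2}$ proves \eqref{eq:kin}. The orthogonal complement of $X\DD$ consists of the invariant functions, so the weak convergence follows by density.\qed

\section{The horocycle flow}
Let $X,Y,Z$ be the generators of the horocycle, geodesic and opposite horocycle flows. They preserve the Haar measure, they form a frame, and
\begin{align}\label{eq:sl2}
[Y,X]=X,\qquad[Y,Z]=-Z,\qquad[X,Z]=2Y.
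\end{align}
Let $\HH$ be the mean-free subspace of $L^2(M)$, let $\DD=C^\infty\cap\HH$, and set
\[
\fs(h)=\|Xh\|^2+\|Yh\|^2+\|Zh\|^2,\qquad\fa(h,g)=\int A\nabla h\cdot\nabla\bar g,\qquad U_\lambda=\e^{\lambda Y}.
\]
Since $M$ is compact and $\WW=V$, hypotheses (H1)--(H3) hold. We estimate the two factors in \eqref{eq:main} separately.

\begin{proposition}\label{prop:horo}
There is $\eps_1>0$ such that
\begin{align}\label{eq:ED}
\|P(t)\|\lesssim\e^{-\eps_1\nu^{1/3}t},\qquad\forall t\ge0.
\end{align}
Moreover, for every $f\in\DD$ and $T>0$,
\begin{align}\label{eq:Khoro}
K_T(f)^2\lesssim(1+\nu T^3)(1+T)^{-\beta}\|f\|_{H^{N+1}}^2.
\end{align}
\end{proposition}

Inserting both bounds in \eqref{eq:main}, we find
\[
|\l P(t)f,\varphi\r|\lesssim\e^{-\eps_1\nu^{1/3}t/3}(1+\nu t^3)(1+t)^{-\beta}\|f\|_{H^{N+3}}\|\varphi\|_{H^{N+3}}.
\]
This gives Theorem \ref{thm:horo} with $\eps_0=\eps_1/6$.

\subsection{Ergodic averages}
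To prove \eqref{eq:Khoro}, we may assume that $T\ge1$. Let
\[
B=(I+TX)^{-1}=\int_0^\infty\e^{-\tau}\e^{-T\tau X}\dd\tau.
\]
This operator is a contraction, and it preserves $\DD$ because derivatives grow polynomially along the flow. By \eqref{eq:ratner},
\[
\|Bg\|^2=\re\l Bg,g\r\lesssim T^{-\beta}\|g\|_{H^N}^2.
\]
Take $\psi=Bf$, so that $f-TX\psi=\psi$. Applying $X,Y,Z$ to this equation and using \eqref{eq:sl2}, we get
\[
X\psi=BXf,\qquad Y\psi=B(Yf-f+\psi),\qquad Z\psi=B(Zf+2TY\psi).
\]
Hence $\|\psi\|^2+T^{-2}\fs(\psi)\lesssim T^{-\beta}\|f\|_{H^{N+1}}^2$. Since $K_T(f)\le2\|\psi\|_T$, this proves \eqref{eq:Khoro}.

\subsection{Enhanced diffusion}
We first prove \eqref{eq:ED} for $\fa=\fs$. Let $\eps=\nu^{1/3}$ and $\e^\lambda=\eps$. By \eqref{eq:sl2},
\[
U_\lambda L_\fs U_\lambda^{-1}=\eps\Lambda_\eps,\qquad\Lambda_\eps=X-Z^2-\eps^2Y^2-\eps^4X^2.
\]
It therefore suffices to show that $\sup_{\eps\in(0,1]}\|\e^{-\Lambda_\eps}\|<1$.

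We use the quantitative form of H\"ormander's theorem \cite{Hormander,KS85}. Consider smooth vector fields $Z_0,\dots,Z_k$ on a closed manifold, and suppose that a finite list made of $Z_1,\dots,Z_k$ and of iterated brackets of $Z_0,\dots,Z_k$ spans every tangent space. Then the heat kernel of $Z_0+\sum_{j\ge1}Z_j^2$ is bounded in $C^1$ for times in $[1/2,1]$. The bound depends only on the list, on the non-degeneracy of the span, and on finitely many derivatives of the fields.

In our case $Z$, $[X,Z]=2Y$ and $[X,[X,Z]]=-2X$ form a frame that does not depend on $\eps$. Hence
\begin{align}\label{eq:smooth}
\|\e^{-s\Lambda_\eps}h\|_{H^1}\lesssim\|h\|,\qquad s\in[1/2,1],\quad\eps\in(0,1].
\end{align}
Suppose that there are $\eps_j\in(0,1]$ and unit vectors $h_j\in\HH$ such that $h_j(s)=\e^{-s\Lambda_{\eps_j}}h_j$ satisfies $\|h_j(1)\|\to1$. The energy identity gives $\int_0^1\|Zh_j(s)\|^2\dd s\to0$. So there are $s_j\in[1/2,1]$ with $\|Zh_j(s_j)\|\to0$ and $\|h_j(s_j)\|\to1$. By \eqref{eq:smooth} and Rellich's theorem, a subsequence of $h_j(s_j)$ converges to a mean-free unit vector $h$ with $Zh=0$. This contradicts the ergodicity of the horocycle flow \cite{Hedlund}, and proves \eqref{eq:ED} for $\fa=\fs$. In particular,
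\begin{align}\label{eq:res}
\|(L_\fs+i\xi)^{-1}\|\lesssim\nu^{-1/3},\qquad\forall\xi\in\R.
\end{align}

For a general $\fa$, let $h\in D(L)$ and $g=(L+i\xi)h$, and let $w$ solve $(L_\fs+i\xi)^*w=h$. By \eqref{eq:res} and the energy identities,
\[
\|w\|\lesssim\nu^{-1/3}\|h\|,\qquad\nu\fs(w)\le\|h\|\|w\|,\qquad\nu\fs(h)\lesssim\|g\|\|h\|.
\]
Consequently,
\[
\|h\|^2=\l g,w\r+\nu(\fs-\fa)(h,w)\lesssim\nu^{-1/3}\|g\|\|h\|+\big(\nu^{-1/3}\|g\|\big)^{1/2}\|h\|^{3/2}.
\]
We conclude that $\|(L+i\xi)h\|\ge\eps_1\nu^{1/3}\|h\|$ for some $\eps_1>0$. By a theorem of Wei \cite{Wei}, an $m$-accretive operator satisfying $\|(L+i\xi)h\|\ge\Psi\|h\|$ for all $\xi\in\R$ and $h\in D(L)$ obeys $\|\e^{-tL}\|\le\e^{-\Psi t+\pi/2}$. This gives \eqref{eq:ED}, and completes the proofs of Proposition \ref{prop:horo} and Theorem \ref{thm:horo}.\qed

\end{document}
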